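\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{restr}[thm]{Restriction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\mem}{\mathrel{\varepsilon}}
\newcommand{\nmem}{\mathrel{\not\varepsilon}}
\newcommand{\card}{\mathsf{card}}
\newcommand{\unsat}{\mathsf{unsat}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\merge}{\mathrm{merge}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\rn}[1]{\textsc{#1}}

\title{A short correctness proof for a calculus of\\
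finite sets and cardinality constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the calculus of Bansal, Barrett, Reynolds and Tinelli for finite
sets with cardinality constraints, and give a short proof of its termination,
completeness and soundness. The main observation is that a saturated state
contains two solutions of the input's Boolean set equations. One consists of
the known elements and the other of the leaves of the cardinality graph. Their
disjoint union, with each leaf suitably repeated, is a model. We prove
termination for all derivations. We prove soundness and completeness for all
derivations in which no node of the graph is split twice, a property that the
original proof takes to hold always. We show that it does not always hold, and
that soundness and completeness are both false without it. One extra premise
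on one rule enforces it, and the original statements then hold for every
strategy.
\end{abstract}

\section{Introduction}

Verification tools often ask SMT solvers about finite sets and their sizes.
Such questions can be reduced to arithmetic by introducing an unknown for
every Venn region, but there are exponentially many regions. Bansal, Barrett,
Reynolds and Tinelli~\cite{BBRT18} designed a calculus that treats membership
directly and creates regions on demand, recording them in a graph. Their main
result is that the calculus is terminating and sound under every strategy, and
complete under every fair one.

Their proof has three long parts: a lexicographic ranking with nine components,
compared across all the rules; six properties of the graph; and a verification
of the model for eight kinds of constraints, with subcases according to which
variables are in the graph.

In this paper, we replace each part by a short argument. Termination holds
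because the graph eventually stops growing, after which only finitely many
literals can be added. One local invariant of the graph suffices: a node is
partitioned by its children. Finally, the map sending a term to the leaves
below it, ignoring those declared empty, itself solves the input's Boolean
equations. We read this off the final state, where each such leaf has a known
member. The equations can then be verified in the model all at once.

The result needs one correction. Section~3.2 of~\cite{BBRT18} asserts that a
set variable receives outgoing edges only once, and the proof there depends on
this. The printed rules do not guarantee it. Under some rule orders they refute
a satisfiable input, or saturate on an unsatisfiable one
(Example~\ref{ex:irregular}). So soundness and completeness cannot be proved
exactly as printed. We prove them for every derivation that has the asserted
property. We also show that all derivations have it once merging is made to
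wait for the rules that introduce nodes (Corollary~\ref{cor:all}). Termination
needs no correction. These remarks concern the printed calculus, not its
implementation in \textsc{cvc4}.

\subsection{Related work}

The calculus first appeared in~\cite{BRBT16}. The closest work is the full
proof in~\cite[Section~4]{BBRT18}, and we know of no later proof. The two
models we build are the ones built there. Lemma~\ref{lem:members} is their
Proposition~4.5, with the same argument in condensed form.
Lemmas~\ref{lem:partition} and~\ref{lem:boolean} correspond to their
Proposition~4.6, but are proved differently. We assume none of their results.

The membership rules descend from the tableau calculus of Cantone and
Zarba~\cite{CZ00}. Stevens~\cite{Ste22} verified that calculus in Isabelle/HOL
and proved termination by bounding the number of formulas on a branch. The last
step of our termination proof uses the same idea. Mohamed et al.~\cite{MFR25}
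prove the correctness of a related calculus with products and filters. None of
these three works treats cardinality.

Filling Venn regions with as many elements as an arithmetic solution prescribes
is the standard way to build models of cardinality
constraints~\cite{Zar02,KR07}. Checking Boolean set equations one element at a
time is also classical, and underlies the procedure of Ferro, Omodeo and
Schwartz~\cite{FOS80}.

\subsection{Formal Preliminaries}

We write $\approx$ and $\mem$ for equality and membership in the object
language, and $t^\I$ for the value of a term $t$ in an interpretation $\I$. A
set $X$ of terms \emph{partitions} a set $P$ in $\I$ if distinct terms of $X$
have disjoint values and these values have union $P$. Empty values are allowed.
A \emph{leaf} of a directed graph is a node without children. Every node is
reachable from itself.

\section{The Theory of Finite Sets with Cardinality}

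Element variables $x,y$ range over a countably infinite domain, set variables
$S,T,U,W$ over its finite subsets, and cardinality variables over $\mathbb N$.
\emph{Set terms} $s,t,u,v$ are built from set variables, $\emptyset$ and
singletons $\{x\}$ by union $\sqcup$, intersection $\sqcap$ and difference
$\setminus$. We let $\circ$ stand for any of these three operators, or for the
operation it denotes, and call $s\circ t$ \emph{compound}. Each set term $s$
has its own cardinality variable $c_s$.

An \emph{element constraint} is $x\approx y$ or $x\not\approx y$. A
\emph{cardinality constraint} is a linear equality, disequality or inequality
over cardinality variables. A \emph{set constraint} is $s\approx t$,
$s\not\approx t$, $x\mem s$, $x\nmem s$, or a \emph{link}
$c_S\approx\card(S)$, which says that $S$ has $c_S$ elements.

\section{The Calculus}

We recall the calculus of~\cite[Section~3]{BBRT18} in compact notation.

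\begin{restr}\label{restr}
An \emph{input} is a finite set $\cC$ of constraints whose set constraints have
the forms
\[
S\approx T,\quad S\not\approx T,\quad S\approx\emptyset,\quad
S\approx\{x\},\quad S\approx T\circ U,\quad x\mem S,\quad x\nmem S,\quad
c_S\approx\card(S).
\]
No set variable occurs in two different compound terms. The names $c_s$ are
reserved: $c_s$ occurs in $\cC$ only if its link does.
\end{restr}

Any finite set of constraints can be put in this form using fresh variables.
The \emph{input terms} are $\emptyset$ and the set terms occurring in $\cC$,
subterms included.

A \emph{state} is $\unsat$ or a tuple $\langle\cS,\cM,\cA,\cG\rangle$. Here
$\cS$, $\cM$ and $\cA$ hold set, element and cardinality constraints
respectively, and $\cG$ is a directed graph on a finite set $V$ of set terms.
The initial state consists of the constraints of $\cC$ and the empty graph. A
set term is \emph{relevant} if it occurs in $\cS$ or belongs to $V$.

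We write a rule as premises $\Rightarrow$ conclusion, with $\parallel$ between
alternative conclusions. A rule \emph{applies} if its premises hold and each of
its conclusions changes the state. We omit side conditions that say only this.

\subsection{Set reasoning rules}

Let $\sim$ be the equivalence relation generated by the element equalities in
$\cM$ and the set equalities in $\cS$, and let $[x]$ be the class of $x$. The
following literals are \emph{known}:
\begin{itemize}
\item those in $\cS$, and $x\approx y$ whenever $x\sim y$;
\item $x\not\approx y$, $x\mem s$ and $x\nmem s$, whenever they belong to
$\cM\cup\cS$ up to replacing each side by a $\sim$-equivalent term.
\end{itemize}
The known members of $s$ form the set
\[
K(s)=\{\,[x] : x\mem s\text{ is known}\,\}.
\]
A bare literal in a premise is required to be known. A literal in a conclusion
is added to the appropriate component unless it is already known.
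Figure~\ref{fig:set} lists the set reasoning rules.

\begin{figure}[t]
\centering\small
\begin{tabular}{lr@{$\ \Rightarrow\ $}l}
\rn{Union Down I} & $x\nmem s\sqcup t$ & $x\nmem s,\ x\nmem t$\\
\rn{Union Down II} & $x\mem s\sqcup t,\ x\nmem u$ & $x\mem v$\\
\rn{Union Up I} & $x\nmem s,\ x\nmem t$ & $x\nmem s\sqcup t$\\
\rn{Union Up II} & $x\mem u$ & $x\mem s\sqcup t$\\
\rn{Union Split} & $x\mem s\sqcup t$ & $x\mem s\parallel x\mem t$\\[1ex]
\rn{Inter Down I} & $x\mem s\sqcap t$ & $x\mem s,\ x\mem t$\\
\rn{Inter Down II} & $x\nmem s\sqcap t,\ x\mem u$ & $x\nmem v$\\
\rn{Inter Up I} & $x\mem s,\ x\mem t$ & $x\mem s\sqcap t$\\
\rn{Inter Up II} & $x\nmem u$ & $x\nmem s\sqcap t$\\
\rn{Inter Split} & $x\mem u$ & $x\mem v\parallel x\nmem v$\\[1ex]
\rn{Difference Down 1} & $x\mem s\setminus t$ & $x\mem s,\ x\nmem t$\\
\rn{Difference Down 2} & $x\nmem s\setminus t,\ x\mem s$ & $x\mem t$\\
\rn{Difference Down 3} & $x\nmem s\setminus t,\ x\nmem t$ & $x\nmem s$\\
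\rn{Difference Up 1} & $x\mem s,\ x\nmem t$ & $x\mem s\setminus t$\\
\rn{Difference Up 2} & $x\nmem s$ & $x\nmem s\setminus t$\\
\rn{Difference Up 3} & $x\mem t$ & $x\nmem s\setminus t$\\
\rn{Difference Split} & $x\mem s$ & $x\mem t\parallel x\nmem t$\\[1ex]
\rn{Singleton} & $\{x\}$ relevant & $x\mem\{x\}$\\
\rn{Single Member} & $x\mem\{y\}$ & $x\approx y$\\
\rn{Single Non-member} & $x\nmem\{y\}$ & $x\not\approx y$\\
\rn{Set Disequality} & $s\not\approx t$, with no witness &
  $y\mem s,\ y\nmem t\parallel y\nmem s,\ y\mem t$\\[1ex]
\rn{Eq Unsat} & $x\not\approx x$ & $\unsat$\\
\rn{Set Unsat} & $x\mem s,\ x\nmem s$ & $\unsat$\\
\rn{Empty Unsat} & $x\mem\emptyset$ & $\unsat$
\end{tabular}
\caption{Set reasoning rules. In the rules for an operator $\circ$, the term
$s\circ t$ is relevant and $\{u,v\}=\{s,t\}$. In \rn{Set Disequality}, $y$ is
fresh, and a \emph{witness} is a variable known to be in one of $s,t$ and known
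not to be in the other.}
\label{fig:set}
\end{figure}

\subsection{Cardinality of sets}

A leaf $l$ of $\cG$ is \emph{dead} if $l\approx\emptyset$ is in $\cS$, and
\emph{live} otherwise.\footnote{The proofs in~\cite{BBRT18} count the node
$\emptyset$ as dead from the start. Our arguments work under either reading.}
For $s\in V$, let $L(s)$ be the set of live leaves reachable from $s$. For
$s\notin V$, put $L(s)=\emptyset$. Two operations extend the graph.

The operation $\add(s)$ makes $s$ a node. If $s$ is $T\circ U$, it also adds
the following edges and their endpoints:
\[
T\to T\setminus U,\qquad T\to T\sqcap U,\qquad
U\to T\sqcap U,\qquad U\to U\setminus T.
\]
If $s$ is $T\sqcup U$, it further adds edges from $s$ to $T\setminus U$,
$T\sqcap U$ and $U\setminus T$.

The operation $\merge(s,t)$ takes $L_1=L(s)\setminus L(t)$ and
$L_2=L(t)\setminus L(s)$. For all $l_1\in L_1$ and $l_2\in L_2$, it adds
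$l_1\sqcap l_2$ as a child of both $l_1$ and $l_2$.

The graph induces a set $\hat\cG$ of cardinality constraints. For each $v\in V$
it contains
\[
c_v\approx\sum_{l\in L(v)}c_l \qquad\text{and}\qquad c_v\ge0,
\]
together with $c_v\approx1$ if $v$ is a singleton and $c_v\approx0$ if $v$ is
$\emptyset$. The rules that build and use the graph form the first three groups
of Figure~\ref{fig:graph}.

\begin{figure}[t]
\centering\small
\begin{tabular}{lr@{$\ \Rightarrow\ $}l}
\rn{Introduce Eq Right} & $S\approx t,\ S\in V,\ t\notin V$ & $\add(t)$\\
\rn{Introduce Eq Left} & $S\approx t,\ S\notin V,\ t\in V$ & $\add(S)$\\
\rn{Introduce Union} &
  $S\approx T\sqcup U,\ T\sqcup U\notin V$, $T$ or $U$ in $V$ & $\add(T\sqcup U)$\\
\rn{Introduce Inter} &
  $S\approx T\sqcap U,\ T\sqcap U\notin V$, $T$ and $U$ in $V$ & $\add(T\sqcap U)$\\
\rn{Introduce Difference} &
  $S\approx T\setminus U,\ T\setminus U\notin V,\ T\in V$ & $\add(T\setminus U)$\\
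\rn{Introduce Card} & $c_S\approx\card(S)$ & $\add(S)$\\
\rn{Introduce Singleton} & $\{x\}$ occurs in $\cS$ & $\add(\{x\})$\\
\rn{Introduce Empty Set} & & $\add(\emptyset)$\\[1ex]
\rn{Merge Equality I} &
  $s\approx t,\ \{s,t,\emptyset\}\subseteq V,\ L(u)\subsetneq L(v)$ &
  kill $L(v)\setminus L(u)$\\
\rn{Merge Equality II} &
  $s\approx t,\ L(s)\nsubseteq L(t),\ L(t)\nsubseteq L(s)$ & $\merge(s,t)$\\[1ex]
\rn{Arithmetic Contradiction} & $\cA\cup\hat\cG$ has no solution & $\unsat$\\
\rn{Guess Empty Set} & $l$ a leaf &
  $l\approx\emptyset\parallel l\not\approx\emptyset$\\[1ex]
\rn{Members Arrangement} & $l$ a pending leaf, $[x],[y]\in K(l)$ &
  $x\approx y\parallel x\not\approx y$\\
\rn{Guess Lower Bound} & $l$ a pending leaf, $n=|K(l)|$ &
  $c_l\ge n\parallel c_l<n$\\
\rn{Propagate Minsize} &
  $x_i\mem s,\ x_i\not\approx x_j$, $c_s\ge n$ not recorded & $c_s\ge n$
\end{tabular}
\caption{Cardinality rules. In \rn{Merge Equality I}, $\{u,v\}=\{s,t\}$, and to
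kill a set of leaves is to add $l\approx\emptyset$ for each member $l$. In
\rn{Propagate Minsize}, $x_1,\dots,x_n$ are $n\ge1$ distinct variables, and the
premises range over all $i$ and all $i<j$.}
\label{fig:graph}
\end{figure}

\subsection{Cardinality and membership interaction}

A bound $c_s\ge n$ is \emph{recorded} if $\cA$ contains $c_s\ge k$ for some
constant $k\ge n$. A leaf $l$ is \emph{pending} if $c_l\ge|K(l)|$ is not
recorded. The last three rules of Figure~\ref{fig:graph} turn known members
into such bounds.

\section{Calculus Correctness}

\begin{defi}[Derivations]
A \emph{derivation} of $\cC$ grows a tree of states from the initial state.
Each step applies a rule to the last state of a branch and appends the
conclusions as children. A finite derivation is a \emph{refutation} if all its
branches end in $\unsat$. A branch is \emph{saturated} if it ends in a state
other than $\unsat$ to which no rule applies, except possibly
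\rn{Guess Lower Bound}.

A branch is \emph{regular} if it performs $\add(T\circ U)$ only when neither
$T$ nor $U$ has a child yet. A derivation is regular if all its branches are.
\end{defi}

Merging gives children only to leaves, and $\add(T\sqcup U)$ is performed only
when $T\sqcup U\notin V$. So \emph{on a regular branch, each node receives all
its children in one step}. Regularity is the property asserted
in~\cite[Section~3.2]{BBRT18}.

\begin{thm}\label{thm:main}
Let $\cC$ be an input.
\begin{enumerate}
\item Every derivation of $\cC$ is finite.
\item If a derivation of $\cC$ has a regular saturated branch, then $\cC$ is
satisfiable. In particular, if $\cC$ is unsatisfiable, every regular derivation
that cannot be extended is a refutation.
\item If $\cC$ has a regular refutation, then $\cC$ is unsatisfiable.
\end{enumerate}
\end{thm}

The three parts are Propositions~\ref{prop:term}, \ref{prop:complete}
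and~\ref{prop:sound}.

\begin{rem}
We use the following facts, which can be read off the rules.
\begin{enumerate}
\item No constraint, node or edge is ever removed.
\item Every new set equality is $l\approx\emptyset$ for a current leaf $l$, and
no set variable or singleton is ever created. Hence $\add$ is applied only to
input terms.
\item Relevant terms are input terms or nodes, and their set subterms are
relevant.
\item The graph is acyclic. Indeed, no edge enters a union, and every edge that
does not leave a union leads to a longer term.
\end{enumerate}
\end{rem}

\subsection{Termination}

\begin{prop}[Termination]\label{prop:term}
Every derivation is finite.
\end{prop}

\begin{proof}
Otherwise K\"onig's lemma gives an infinite branch. Each \rn{Introduce} step
makes one more input term a node, so we may pass to a tail of the branch with
no such steps.

Consider a step in this tail, and let $L$ and $L'$ refer to the states before
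and after it. New edges start only at live leaves, and dead leaves remain dead
leaves. Hence
\begin{equation}\label{eq:subst}
L'(v)=\bigcup_{l\in L(v)}L'(l)\qquad\text{for every old node }v.
\end{equation}
So for nodes $s$ and $t$, the conditions $L(s)=L(t)$ and $L(s)=\emptyset$
persist once true. If the step is $\merge(s,t)$, then $L_1$ and $L_2$ are
nonempty and make the same contribution to~\eqref{eq:subst}, namely
$\bigcup_{l_1,l_2}L'(l_1\sqcap l_2)$. Thus $L'(s)=L'(t)$, and so
\rn{Merge Equality II} is used at most once per equality in the tail. It is
never used on an equality $l\approx\emptyset$ added in the tail, since
$L(l)=\emptyset$ from then on. Therefore the graph is eventually constant.

From that point on, all set terms come from a fixed finite set.
\rn{Set Disequality} is used at most once per pair of them, because a witness
remains a witness. So the branch has a finite number $N$ of element variables.
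Every further step adds a literal over these terms and variables, or a bound
$c_s\ge n$ or $c_s<n$ with $n\le N$. There are only finitely many of these, a
contradiction.
\end{proof}

\subsection{Completeness}

We first describe the invariant of the graph. It will also give soundness.

\begin{lem}\label{lem:partition}
Suppose $\I$ satisfies the set equalities of a state on a regular branch. Then,
in that state, $L(v)$ partitions $v^\I$ for every node $v$.
\end{lem}

\begin{proof}
Note that $\I$ also satisfies the set equalities of all earlier states. We show
by induction along the branch that
\begin{equation}\tag{$*$}
\text{if a node $v$ has children, then they partition $v^\I$.}
\end{equation}

First, $(*)$ implies the conclusion for the same state. Values shrink along
edges, so every leaf reachable from $v$ denotes a subset of $v^\I$. Let
$e\in v^\I$. Moving repeatedly to the unique child that contains $e$ leads from
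$v$ to a leaf, which is live because dead leaves denote $\emptyset$. Any path
from $v$ to a leaf containing $e$ has $e$ in all its nodes, so it is this path.
Thus $e$ lies in exactly one member of $L(v)$.

The empty graph satisfies $(*)$. By regularity, at each step we need only check
the nodes that receive their first children. For $\add$, these children are the
Venn regions of the node. For $\merge(s,t)$, the induction hypothesis shows
that $L(s)$ and $L(t)$ both partition $s^\I=t^\I$. Removing their common
members, we see that $L_1$ and $L_2$ partition one and the same set. So each
member of either is partitioned by its intersections with the members of the
other.
\end{proof}

For the rest of this subsection, fix the last state of a regular saturated
branch. Take a countably infinite domain that contains the finitely many
classes $[x]$ of its element variables. Define $\I$ by $x^\I=[x]$ and
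$S^\I=K(S)$.

\begin{lem}\label{lem:members}
We have $s^\I=K(s)$ for every relevant $s$. Moreover, $\I$ satisfies $\cM$ and
all constraints in $\cS$ except possibly the links.
\end{lem}

\begin{proof}
Observe that $[x]\in K(s)$ exactly when $x\mem s$ is known. If $x\nmem s$ is
known, then $[x]\notin K(s)$ by \rn{Set Unsat}. For relevant terms, saturation
therefore gives these identities:
\begin{center}\small
\begin{tabular}{lll}
 & $\subseteq$ & $\supseteq$\\\hline
$K(\emptyset)=\emptyset$ & \rn{Empty Unsat} & trivial\\
$K(\{x\})=\{[x]\}$ & \rn{Single Member} & \rn{Singleton}\\
$K(s\sqcup t)=K(s)\cup K(t)$ & \rn{Union Split} & \rn{Union Up II}\\
$K(s\sqcap t)=K(s)\cap K(t)$ & \rn{Inter Down I} & \rn{Inter Up I}\\
$K(s\setminus t)=K(s)\setminus K(t)$ & \rn{Difference Down 1} &
\rn{Difference Split} and \rn{Up 1}
\end{tabular}
\end{center}
The first claim follows by induction on $s$. Hence all known memberships and
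non-memberships are true in $\I$. Equalities hold by the definition of $\sim$.
Element disequalities hold by \rn{Eq Unsat}. Set disequalities hold because
each has a witness.
\end{proof}

Call a map $F$ from input terms to finite sets \emph{Boolean} if
\[
F(\emptyset)=\emptyset,\qquad F(T\circ U)=F(T)\circ F(U),\qquad F(S)=F(t)
\]
for all compound input terms $T\circ U$ and all set equalities $S\approx t$ in
$\cC$. Lemma~\ref{lem:members} shows that $K$ is Boolean. The graph supplies a
second Boolean map.

\begin{lem}\label{lem:boolean}
The map $L$ is Boolean.
\end{lem}

\begin{proof}
By \rn{Guess Empty Set}, every live leaf $l$ has $l\not\approx\emptyset$ in
$\cS$, so $l^\I\ne\emptyset$ by Lemma~\ref{lem:members}. If $l\in L(v)$, then
$l^\I\subseteq v^\I$ by Lemma~\ref{lem:partition}. Hence for all nodes $u,v$,
not necessarily distinct,
\begin{equation}\label{eq:disjoint}
u^\I\cap v^\I=\emptyset\quad\text{implies}\quad L(u)\cap L(v)=\emptyset.
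\end{equation}
The term $\emptyset$ is a node, and taking $u=v=\emptyset$ gives
$L(\emptyset)=\emptyset$.

Let $S\approx t$ be in $\cC$. By the two \rn{Introduce Eq} rules, both sides
are nodes or neither is. In the first case $L(S)=L(t)$, since otherwise one of
the \rn{Merge} rules would apply. In the second, both sets are empty.

Now let $T\circ U$ be an input term. If it is not a node, then the last premise
of its \rn{Introduce} rule fails. Since $L$ is empty outside $V$, this gives
$L(T)\circ L(U)=\emptyset=L(T\circ U)$.

If it became a node through $\add$, then by Restriction~\ref{restr} that
operation was $\add(T\circ U)$. Put $X=L(T\setminus U)$, $Y=L(T\sqcap U)$ and
$Z=L(U\setminus T)$. By regularity, $L(T)=X\cup Y$ and $L(U)=Y\cup Z$, and in
the case of a union $L(T\sqcup U)=X\cup Y\cup Z$. The required identity
follows, because $X,Y,Z$ are pairwise disjoint by~\eqref{eq:disjoint}.

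Otherwise the term is $T\sqcap U$ and was created by a merge with $T\in L_1$
and $U\in L_2$. Variables have no parents, so this was $\merge(T,U)$ on two
leaves. By regularity, $T\sqcap U$ is the only child of both. Thus
$L(T)=L(U)=L(T\sqcap U)$.
\end{proof}

\begin{prop}[Completeness]\label{prop:complete}
If a derivation of $\cC$ has a regular saturated branch, then $\cC$ is
satisfiable.
\end{prop}

\begin{proof}
Since \rn{Arithmetic Contradiction} does not apply, $\cA\cup\hat\cG$ has a
solution $\alpha$. We claim that $\alpha(c_l)\ge|K(l)|$ for each leaf $l$. If
not, then $l$ is pending and $K(l)\ne\emptyset$. By \rn{Members Arrangement},
representatives of the classes in $K(l)$ are known to be pairwise different.
But then \rn{Propagate Minsize} applies.

For the live leaves $l$, choose pairwise disjoint sets $B_l$ of
$\alpha(c_l)-|K(l)|$ domain elements, none of them a class $[x]$. Put
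\[
F(s)=K(s)\cup\bigcup_{l\in L(s)}B_l .
\]
A class lies in $F(s)$ exactly when it lies in $K(s)$. An element of $B_l$ lies
in $F(s)$ exactly when $l\in L(s)$. Being Boolean can be checked one element at
a time, and $K$ and $L$ are Boolean, so $F$ is Boolean. For each node $v$,
Lemmas~\ref{lem:partition} and~\ref{lem:members} give
$|K(v)|=\sum_{l\in L(v)}|K(l)|$. Therefore
\begin{equation}\label{eq:count}
|F(v)|=\sum_{l\in L(v)}\bigl(|K(l)|+|B_l|\bigr)
      =\sum_{l\in L(v)}\alpha(c_l)=\alpha(c_v).
\end{equation}

Let $\J$ interpret $x$ as $[x]$, $S$ as $F(S)$, and cardinality variables
according to $\alpha$. Each input singleton $\{x\}$ is a node, so $F(\{x\})$
has just one element by~\eqref{eq:count}, namely $[x]$. As $F$ is Boolean, it
follows that $s^\J=F(s)$ for all input terms and that $\J$ satisfies the set
equalities of $\cC$. The links hold by \rn{Introduce Card}
and~\eqref{eq:count}, and the cardinality constraints by the choice of
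$\alpha$. Finally, $\J$ agrees with $\I$ on element variables and on which
classes lie in which sets. So it inherits from $\I$ the element constraints,
memberships, non-memberships and set disequalities.
\end{proof}

\subsection{Soundness}

\begin{prop}[Soundness]\label{prop:sound}
A satisfiable input has no regular refutation.
\end{prop}

\begin{proof}
Let $\I$ satisfy $\cC$. Since the names $c_s$ are reserved, we may assume that
$c_s^\I=|s^\I|$ for all set terms $s$ over the variables of $\cC$. No other set
terms occur in a derivation. Suppose that $\I$ satisfies $\cS\cup\cM\cup\cA$ in
some state of a regular derivation, and that a rule is applied there. We show
that $\I$ satisfies one of the conclusions, after a value is chosen for any
fresh variable. Following these conclusions from the root then gives a branch
that does not end in $\unsat$.

All known literals are true in $\I$. So for Figure~\ref{fig:set} and
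\rn{Propagate Minsize}, the claim is immediate from the meaning of the symbols.
In \rn{Set Disequality}, we let $y$ denote an element on which $s^\I$ and
$t^\I$ differ. The two \rn{Guess} rules and \rn{Members Arrangement} branch on
a formula and its negation. The \rn{Introduce} rules and
\rn{Merge Equality II} add no constraints.

The two remaining rules are covered by Lemma~\ref{lem:partition}. In
\rn{Merge Equality I}, $L(v)$ and its subset $L(u)$ partition the same set, so
the leaves in $L(v)\setminus L(u)$ denote $\emptyset$. The lemma also shows
that $\I$ satisfies $\hat\cG$, so the rule cannot be
\rn{Arithmetic Contradiction}.
\end{proof}

\section{Derivation Strategies}

\subsection{Enforcing regularity}

The strategy of~\cite[Section~5.1]{BBRT18} leaves open the order of the
\rn{Introduce} and \rn{Merge} rules. It is enough to give priority to the
former.

\begin{cor}\label{cor:all}
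Add to \rn{Merge Equality II} the premise that no \rn{Introduce} rule applies.
Then, under every strategy, all derivations are finite, only unsatisfiable
inputs have refutations, and every derivation of an unsatisfiable input extends
to a refutation.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that every branch is regular.
If no \rn{Introduce} rule applies to a state, then none applies to the next.
Indeed, both sides of a new equality $l\approx\emptyset$ are already nodes. A
new node $l_1\sqcap l_2$ is not an input term, since \rn{Introduce Inter} would
otherwise have been applicable.

So every $\add$ precedes every $\merge$. Before the first merge, a variable can
receive children only when the one compound input term containing it is added,
and this happens at most once.
\end{proof}

\subsection{Necessity of the hypotheses}

The following examples are not used in the proof. The first shows that
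regularity cannot be dropped from part~2 or part~3 of Theorem~\ref{thm:main}.

\begin{exa}\label{ex:irregular}
Let
\[
\cC_0=\{\,S\approx T,\ \ W\approx T\sqcup U,\ \ W'\approx S\sqcup U',\ \
c_T\approx\card(T),\ \ c_W\approx\card(W)\,\}.
\]
Introduce $\emptyset$, $T$ and $S$, and merge $S$ with $T$, creating the leaf
$p=S\sqcap T$. Then introduce $T\sqcup U$. This step is irregular, and gives
\[
L(S)=\{p\},\qquad L(T)=\{p,\ T\setminus U,\ T\sqcap U\}.
\]

\emph{Soundness fails.} Start in this way on the satisfiable input
$\cC_0\cup\{x\mem T\}$. \rn{Merge Equality I} kills $T\setminus U$ and
$T\sqcap U$. Split on $x\mem U$. One branch derives $x\mem T\sqcap U$ and the
other $x\mem T\setminus U$. \rn{Empty Unsat} closes both.

\emph{Completeness fails.} Start in the same way on the unsatisfiable input
$\cC_0\cup\{c_W<c_T\}$. Introduce $S\sqcup U'$, $W$ and $W'$. Guess that
$\emptyset$ and the four children of $U$ and $U'$ are empty. Apply
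\rn{Merge Equality II} to the three set equalities of $\cC_0$ in the order
listed. The live leaves are now $p$ and
\[
q=W'\sqcap\bigl(W\sqcap((S\setminus U')\sqcap(T\setminus U))\bigr).
\]
We have $L(S)=L(T)=\{p,q\}$, while $L$ takes the value $\{q\}$ on $W$, $W'$ and
both unions. No \rn{Introduce} or \rn{Merge} rule applies as long as $p$ and
$q$ stay live.

Let $\J$ interpret all element variables as one element $e$, the variables
$S,T,W,W'$ as $\{e\}$, and $U,U'$ as $\emptyset$. For each node $v$, let
$c_v^\J=|L(v)|$. Then $\J$ satisfies $\hat\cG$ and all constraints of the state
apart from the links. Every applicable rule has a conclusion that preserves
this. For \rn{Propagate Minsize} the reason is that $|v^\J|\le|L(v)|$ for all
nodes $v$, and the other rules are handled as in Proposition~\ref{prop:sound}.
Along these conclusions $p$ and $q$ stay live, since both denote $\{e\}$. By
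termination, we reach a state other than $\unsat$ to which no rule applies.
\end{exa}

The rule \rn{Guess Empty Set} is called optional in~\cite[Section~3.2]{BBRT18},
although the formal completeness statement there requires saturation under it.
Our proof uses this rule, and completeness fails without it.

\begin{exa}
Consider the unsatisfiable input
\[
\{\,T\approx U,\ \ S\approx T\sqcap U,\ \ c_S\approx\card(S),\ \
c_T\approx\card(T),\ \ c_S<c_T\,\}.
\]
Introduce all input terms, and then merge both equalities. This regular branch
creates the leaves $p=(T\setminus U)\sqcap(U\setminus T)$ and
$q=S\sqcap(T\sqcap U)$, with
\[
L(T)=L(U)=\{p,q\},\qquad L(S)=L(T\sqcap U)=\{q\}.
\]
The arithmetic constraints have a solution with $c_p=1$ and $c_q=0$, and only
the two \rn{Guess} rules apply. Of these, \rn{Guess Lower Bound} has the
harmless conclusion $c_l\ge0$.

Here $L(T\sqcap U)\ne L(T)\cap L(U)$. So merging does not preserve this
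identity, contrary to the argument given for~\cite[Proposition~4.6]{BBRT18}.
Lemma~\ref{lem:boolean} avoids the difficulty by proving the identity only in
the final state.
\end{exa}

\section{Conclusion}

The correctness of the calculus rests on two facts: children partition their
parent, and the live leaves of a saturated state solve the input's Boolean
equations. Both use the assumption that a node is split only once, which a
priority among the rules guarantees. An incremental solver may receive a new
compound term after one of its operands has been merged.
Example~\ref{ex:irregular} shows that such a solver cannot simply apply $\add$
as defined, and it would be useful to extend the proof to an operation that
handles this case.

\end{document}
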